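# The Spatial Shape of Avalanches beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial shape of an avalanche of given extension $\ell$ is known for the Brownian force model, the mean-field theory of depinning. Here we treat short-range correlated disorder, to first order in $\epsilon=4-d$. We obtain the mean shape $\langle S(x)\rangle_\ell$ and the distribution of extensions, including their amplitudes, as explicit integrals over solutions of the Lamé equation. We show that to this order all moments of $S(x)$ become independent of $\ell$ close to the boundary, as conjectured by Zhu and Wiese. There we find the mean shape in closed form, and the universal ratio $\langle S^2(x)\rangle/\langle S(x)\rangle^2=\frac{21}{13}(1-0.0404\,\epsilon)$. We also give the complete one-loop shape at fixed distance between seed and boundary.

## I. Introduction

Magnetic domain walls, contact lines and cracks respond to slow driving by avalanches. Their standard model is an elastic interface of dimension $d$ in a random force field $F$,

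$$\partial_t u=\nabla^2u-m^2(u-w)+F(\mathbf x,u).\tag{1}$$

We denote by $S(x)$ the advance during an avalanche, integrated over the $d-1$ directions transverse to an axis $x$. The extension $\ell$ is the length of the interval on which $S(x)>0$. For $d=1$ these are the usual local size and extension.

Let us recall what is known. In the Brownian force model (BFM), $F$ is a random walk in $u$. For this model the distribution of $\ell$ was found in Ref. [1]. Zhu and Wiese [2] calculated $\langle S(x)\rangle_\ell$ and $\langle S^2(x)\rangle_\ell$. At a distance $x$ from the boundary, the mean grows as $x^3/21$, and $\langle S^2\rangle/\langle S\rangle^2\to21/13$. They conjectured that for any disorder the shape close to the boundary is independent of $\ell$, and left the corrections for short-range disorder open. Le Doussal [3] obtained the mean shape independently. He added the full distribution at the boundary, the shape at fixed distance between seed and boundary, and results for $d>1$. All of this concerns the BFM.

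For short-range disorder, the BFM is only the zeroth order of an expansion in $\epsilon=4-d$. First-order results exist for the size distribution [4], the temporal shape [5], and the seed-centered spatial shape at fixed total size [6]. The last of these is a perturbation of a uniform background. Fixing $\ell$ requires a background that diverges at both boundaries, and to our knowledge this has not been done.

In this article we carry out that calculation. With $\zeta=\epsilon/3+O(\epsilon^2)$ the roughness exponent, set

$$\alpha:=-\tfrac29\epsilon,\qquad D:=d+\zeta=4+3\alpha .\tag{2}$$

We measure lengths in units of $1/m$ and total sizes in units of $S_m=\langle S^2\rangle/2\langle S\rangle$. All results hold for $\ell\ll1$ and up to terms of order $\epsilon^2$. We find

$$\langle S(x)\rangle_\ell=\ell^{D-1}g(x/\ell),\qquad 0<x<\ell,\tag{3}$$

where $g$ is given by Eqs. (14)–(19). Close to the boundary,

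$$g(x)=\mathcal B\,x^{D-1}\Big[1-\frac{D-1}{D}\,x+O(x^4\ln x)\Big],\tag{4}$$

$$\mathcal B=\frac1{21}\Big[1-\alpha\Big(\frac{19009}{2520}+\frac{8\pi^2}{105}-3\gamma_{\rm E}\Big)\Big]=\frac{1+1.459\,\epsilon}{21},\tag{5}$$

$$\lim_{x\to0}\frac{\langle S^2(x)\rangle_\ell}{\langle S(x)\rangle_\ell^2}=\frac{21}{13}\,(1+0.1818\,\alpha)=\frac{21}{13}\,(1-0.0404\,\epsilon).\tag{6}$$

These are results of perturbative field theory. Their only input is the one-loop theory recalled in the next section.

## II. The instanton equation at one-loop order

We use the following result of Refs. [5–7], in the form given in Ref. [6]. To first order in $\epsilon$, the average of $e^{\int\lambda S}-1$, per unit force kick applied at $\mathbf x$, is $\langle\tilde u(\mathbf x)\rangle_\xi$, where

$$\nabla^2\tilde u-(m^2+\xi)\tilde u+\sigma\tilde u^2=-\lambda,\qquad\langle\xi(\mathbf x)\xi(\mathbf x')\rangle=8\pi^2\alpha\,\delta^d(\mathbf x-\mathbf x').\tag{7}$$

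The parameters $m$ and $\sigma=m^4S_m$ are the renormalized ones. Counterterms therefore cancel the corrections to the terms $\tilde u$ and $\tilde u^2$ at zero momentum. Loops are evaluated in $d=4$. We set $\sigma=1$, and keep $m$ only in the counterterms.

Write $-\tilde u=U_0+U_1+U_2$, with $U_n$ of order $\xi^n$, and let $G=(-\nabla^2+2U_0)^{-1}$. Then $U_1=-G\xi U_0$ and $U_2=-G(\xi U_1+U_1^2)$. For a source depending only on $x$, averaging over $\xi$ shows that $U:=-\langle\tilde u\rangle_\xi$ obeys

$$-U''+U^2+\lambda=2\alpha J,\qquad J=U\rho-\Pi U^2 .\tag{8}$$

With $q$ the transverse momentum and $G_q=(-\partial_x^2+q^2+2U)^{-1}$,

$$\begin{aligned}\rho(x)&=2\int_0^\infty\! dq\,q^2\Big[G_q(x,x)-\frac1{2q}+\frac{U(x)}{2(q^2+m^2)^{3/2}}\Big],\\ (\Pi h)(x)&=2\int_0^\infty\! dq\,q^2\Big[\int_yG_q(x,y)^2h(y)-\frac{h(x)}{4(q^2+m^2)^{3/2}}\Big].\end{aligned}\tag{9}$$

Both brackets are $O(q^{-5})$, so the integrals converge.

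Since $\delta\rho=-2\Pi\,\delta U$, the function $J$ is the functional derivative of $\frac12\int U^2\rho$. Its higher derivatives are thus symmetric. The first one is

$$\mathcal K:=\frac{\delta J}{\delta U}=\rho-2U\Pi-2\Pi U+4\Xi,\tag{10}$$

where $\Xi(x,y)=2\int dq\,q^2G_q(x,y)\,(G_qU^2G_q)(x,y)$. The response to the source is the symmetric kernel

$$K(x,y):=-\frac{\delta U(x)}{\delta\lambda(y)}=\mathcal M^{-1}(x,y),\qquad\mathcal M=-\partial^2+2U-2\alpha\mathcal K.\tag{11}$$

## III. The expectation of $S(x)$ in an avalanche extending from $0$ to $\ell$

### A. Generalities

As in Refs. [1,2], we place infinitely negative point sources at $r_1$ and $r_2$. These *walls* remove all avalanches that reach them. A further source $\eta$ at $x$ measures $S(x)$.

Let $Z=-\int_{r_1}^{r_2}U$ be the sum over seeds. Its divergence at each wall does not depend on the other wall, so we may take the finite part (f.p.). Then, with $P(\ell)$ the density of extensions per unit kick,

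$$P(\ell)\,\langle e^{\eta S(x)}\rangle_\ell=-\partial_{r_1}\partial_{r_2}Z,\qquad\ell=r_2-r_1.\tag{12}$$

### B. Strategy of the calculation

The mean shape requires $\chi(x):=\partial_\eta Z|_{\eta=0}=\int_yK(y,x)$. Because $K$ is symmetric, this equals $-\partial_\lambda U(x)$ for a *uniform* source $\lambda$. The point source is thus not needed, and the background remains an elliptic function.

The dependence on $\ell$ follows from Eq. (9), which gives $\partial J/\partial\ln m=-\frac32U^2$. Rescaling the box to length 1 therefore multiplies $U^2$ in Eq. (8) by $1+3\alpha\ln\ell$. This factor is absorbed by rescaling $U$ and $\lambda$ together, which leaves $K$ unchanged. Hence

$$Z|_{\eta=0}=\mathcal Z\,\ell^{3-D},\qquad\chi_\ell(x)=\ell^2\chi\big((x-r_1)/\ell\big).\tag{13}$$

It remains to solve Eq. (8) on $[0,1]$, with $m=1$ in the counterterms. At tree level $U=6\wp(x;g_2,g_3)$, where $g_2=-\lambda/3$ and $g_3$ is fixed by requiring the real period to be 1. The correction is $2\alpha G_0J$. No homogeneous solution may be added, since it would displace a wall. Thus

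$$\chi(x)=\chi_0(x)-2\alpha\,\partial_\lambda\!\int_0^1\!dy\,G_0(x,y)J(y)\Big|_{\lambda=0},\tag{14}$$

$$\mathcal Z=4\pi\sqrt3-2\alpha\;{\rm f.p.}\!\int_0^1\!dy\,\chi_0(y)J(y)\Big|_{\lambda=0}.\tag{15}$$

Here $\chi_0(x)=\int_yG_0(x,y)$ at $\lambda=0$ is the function $S_{\rm box}$ of Ref. [2]. The integral in Eq. (14) converges at the walls, where $G_0\sim y^4$ and $J\sim y^{-4}\ln y$.

### C. How to obtain the propagator inside the box

The operator $-\partial^2+q^2+12\wp$ is the Lamé operator of index 3, which Hermite solved [8]. It appears at $q=0$ in Ref. [3]. Define

$$M=q^6-q^4U+\tfrac54q^2(U^2+4\lambda)-\tfrac{25}{16}U'^2 .\tag{16}$$

Using $U''=U^2+\lambda$, one checks power by power in $q^2$ that $M'''=4(2U+q^2)M'+4U'M$. It follows that $4W^2:=M'^2-2MM''+4(2U+q^2)M^2$ is constant, and that

$$\varphi(x)=\exp\int_{1/2}^x\frac{M'+2W}{2M}\tag{17}$$

solves the homogeneous equation. The poles of the integrand inside the box have residue 1, so $\varphi$ is regular there. The solution vanishing at $x=0$ is $\psi(x)=\varphi(x)-\tau\varphi(1-x)$, with $\tau=\lim_{x\to0}\varphi(x)/\varphi(1-x)$. Therefore

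$$G_q(x,y)=\frac{\psi(x_<)\,\psi(1-x_>)}{2\psi(\frac12)\psi'(\frac12)},\tag{18}$$

where $x_<$ and $x_>$ are the smaller and the larger argument. Values at $W=0$ are obtained as limits. Every function in Eqs. (14) and (15) is now explicit.

### D. From the box to the shape

Inserting Eq. (13) into Eq. (12) gives $P(\ell)=(D-2)(D-3)\,\mathcal Z\,\ell^{1-D}$, and Eq. (3) with

$$\boxed{\,g(x)=\frac{2\chi(x)+(1-2x)\chi'(x)-x(1-x)\chi''(x)}{(D-2)(D-3)\,\mathcal Z}\,}\tag{19}$$

This is the one-loop shape, including its amplitude.

## IV. The shape close to the boundary

### A. A single wall

For one wall at the origin, the tree solution is $U=6/x^2$. This resembles the extraordinary surface transition, where the analog of $K$ is the layer susceptibility [9]. With $\Lambda=\ln x+\gamma_{\rm E}$, Appendix A gives

$$\rho=\frac{\frac{31}4-6\Lambda}{x^2},\qquad J=\frac{61+\frac{12}7\pi^2-54\Lambda}{x^4}.\tag{20}$$

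Using $(-\partial^2+12x^{-2})\,x^{-2}\Lambda=(6\Lambda+5)x^{-4}$, we solve Eq. (8):

$$U=\mathcal A\,x^{2-D},\qquad\mathcal A=6\Big[1+\alpha\Big(\frac{53}9+\frac{2\pi^2}{21}-3\gamma_{\rm E}\Big)\Big].\tag{21}$$

This is the probability per unit kick that an avalanche reaches a plane at distance $x$ from its seed.

Next we need $\mathcal K$. With $v=x_</x_><1$, Appendix A gives

$$\mathcal K(x,y)=x_>^{-3}\sum_{p=6,8,\dots}\big[a\,v^p+\partial_p(b\,v^p)\big].\tag{22}$$

In terms of $Q=(p+1)(p+2)$ and $R=\frac{(Q-12)(Q-30)}{(Q-6)(Q-20)}$, the coefficients are

$$b=\frac4{35}R\,(Q-56),\qquad a=-\frac{48R\,(Q^2-58Q+22)}{5Q(Q-42)}+b\,\kappa_5,\tag{23}$$

where $\kappa_5(p)$ is defined in Eq. (A2). For any function $\Phi(p)$, we abbreviate

$$[\![\Phi]\!]:=\sum_{p=6,8,\dots}\Big[\frac{a\,\Phi}{(Q-12)^2}+\partial_p\frac{b\,\Phi}{(Q-12)^2}\Big].\tag{24}$$

On powers, $\mathcal Kx^s=[k(s)-18\Lambda]x^{s-2}$, since each of the first three terms of Eq. (10) contributes $-6\Lambda$. In $\mathcal M$ this logarithm cancels against the one in $2U$.

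A term $x_>^{-3}v^p$ contributes $(2p+3)/[Q-s(s-1)]$ to $k(s)$, and contact terms are independent of $s$. Thus

$$k(s)-k(4)=[s(s-1)-12]\,z(s),\qquad z(s)=\Big[\!\!\Big[\frac{(2p+3)(Q-12)}{Q-s(s-1)}\Big]\!\!\Big].$$

The remaining constant is fixed by translation invariance, $\mathcal MU'=0$, which requires a zero at $s=1-D$. Therefore

$$\mathcal Mx^s=\big[D(D-1)-s(s-1)\big]\big[1+2\alpha z(s)\big]x^{s-2}.\tag{25}$$

We invert this by partial fractions in $s(s-1)$. The kernel $x_>v^\omega$ has the multiplier $(2\omega-1)/[\omega(\omega-1)-s(s-1)]$, so that

$$K=x_>\mathcal F(v),\qquad\mathcal F(v)=\frac{1-2\alpha z_0}{2D-1}\,v^D+2\alpha[\![v^{p+2}]\!].\tag{26}$$

The constant is summed in Appendix A:

$$z_0:=z(4)=[\![2p+3]\!]=\frac{17}{720}-\frac{\pi^2}{105}.\tag{27}$$

Equation (26) yields the complete shape when the *seed* is at distance $L$ from the boundary. Moving the wall acts as $\partial_x+\partial_L$ on $K(x,L)$, and the normalization is $-U'(L)$. Hence

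$$\langle S(x)\rangle_L=L^{D-1}\,\frac{\mathcal F(v)+(1-v)\mathcal F'(v)}{(D-2)\mathcal A},\qquad v=\min\Big(\frac xL,\frac Lx\Big).\tag{28}$$

### B. The boundary-shape conjecture

Add a source $\eta$ at distance $x$ from the wall, and keep $\eta x^{D-1}$ fixed. At tree level, the solution for $y>x$ is exactly $6/(y+\theta)^2$, that of a wall displaced by some $\theta$.

At one loop, the region $y'\sim x$ enters $J(y)$ at $y\gg x$ through $G_q(y,y')^2\propto y'^8$. The $q$ integral is cut off at $1/y$, so its effect is $O(x^5/y^9)$. Equation (8) then gives

$$U(y)=\mathcal A\,(y+\theta)^{2-D}+O(\alpha\,x^5/y^7).$$

By scaling, $\theta/x$ depends only on $\eta x^{D-1}$.

Now add the second wall at $\ell\gg x$. Apart from the displacement $\theta$, there are two effects that depend on both $\ell$ and $\eta$:

1. The second wall induces the regular mode $y^4/\ell^6$ in the region $y\sim x$.
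2. The tail $x^5/y^7$ reaches $y\sim\ell$.

Each changes $Z$ by $O(x^5/\ell^6)$, and the region in between adds a logarithm. Up to such terms, and terms independent of $\ell$, we have $Z=\mathcal Z(\ell+\theta)^{3-D}$. This is the mechanism behind distant-wall corrections at surface critical points [10].

Since $-\partial_{r_1}\partial_{r_2}=(\partial_\ell+\partial_x)\partial_\ell$, Eq. (12) becomes

$$\langle e^{\eta S(x)}\rangle_\ell=(1+\partial_x\theta)\Big(1+\frac\theta\ell\Big)^{1-D}+O\Big(\frac{x^4}{\ell^4}\ln\frac x\ell\Big).\tag{29}$$

This holds order by order in $\eta$. For $x\ll\ell$, all moments of $S(x)/x^{D-1}$ thus become independent of $\ell$. This establishes the conjecture of Ref. [2] at order $\epsilon$. The BFM limit $1+\partial_x\theta$ was found in Ref. [3].

### C. Results for the shape and its second moment

Expand the displacement as

$$\theta=\eta\,\frac{\mathcal B}{D}x^D+\frac{\eta^2}2\,\frac{\mathcal B_2}{2D-1}x^{2D-1}+\dots\tag{30}$$

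By Eq. (29), $\langle S\rangle\simeq\mathcal Bx^{D-1}$ and $\langle S^2\rangle\simeq\mathcal B_2x^{2D-2}$. The term linear in $\eta$ is Eq. (4). Matching $-\eta K(y,x)$ to $\theta U'(y)$ for $y\gg x$ gives

$$\mathcal{AB}=\frac{D\,(1-2\alpha z_0)}{(D-2)(2D-1)}=\frac27\Big[1-\alpha\Big(\frac{4169}{2520}-\frac{2\pi^2}{105}\Big)\Big].\tag{31}$$

This product involves neither $m$ nor $S_m$. With Eq. (21), it yields Eq. (5).

In the symmetric variable $y=x(1-x)$, and with $\omega=D-1$, Eq. (4) reads

$$g=\mathcal By^\omega\Big[1+\frac{\omega^2}{\omega+1}y+\frac{\omega(\omega+1)}2y^2+\frac{\omega(\omega+2)(\omega+4)}6y^3+O(y^4\ln y)\Big].\tag{32}$$

For $\mathcal B_2$, put the source at $x=1$ and solve Eq. (8) to second order in $\eta$. The outgoing propagator to a distant point is proportional to $y^D$. Dividing by the first order, and using the symmetry of $\delta^2J/\delta U^2$, we get

$$\frac{D\,\mathcal B_2}{(2D-1)\mathcal B}=2\int_0^\infty\!dy\,y^DK(y,1)^2-2\alpha\langle K_0|\dot{\mathcal K}|K_0\rangle.\tag{33}$$

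Here $K_0(y)=\frac17\min(y^4,y^{-3})$, and the dot denotes the variation under $\delta U=x^4$. Appendix B evaluates the right-hand side, with the result (6). For $d=3$ the ratio is $1.55$, compared with $1.615$ in the BFM.

## V. Validation

We have made four analytical checks.

(i) For $\alpha=0$, Eq. (32) has the coefficients $\frac1{21},\frac3{28},\frac27,\frac56$ of Ref. [2]. Equation (33) gives their $\mathcal B_2=\frac1{273}$, and Eq. (28) reduces to the result of Ref. [3].

(ii) For a uniform source without walls, and with the mass restored, Eqs. (8) and (9) give, for $Y=-U$,
$$Y=\lambda+Y^2+\alpha\big[Y^2+\tfrac12Y(1-3Y)\ln(1-2Y)\big].$$
This is the one-loop equation for the size distribution [4].

(iii) Since $a\to-12$ for large $p$, Eq. (26) contains the term $-t^3(1+2\alpha\ln t)$, with $t=-\ln v$. The singularity at the seed thus has exponent $3-\frac49\epsilon$. This matches the Fourier tail $q^{-4+4\epsilon/9}$ found at fixed size in Ref. [6].

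(iv) The kernel $\dot{\mathcal K}$ satisfies a Ward identity that was not used to derive it; see Appendix B.

A simple approximation is useful for comparison with data. Replace $J$ by its expression for constant $U$, so that Eq. (8) becomes $U''\propto U^{D/(D-2)}$. For $x\le\frac12$ the solution is $U\propto t^{-(D-2)/(2D-2)}$, where $2x=I_t\big(\frac1{2D-2},\frac12\big)$ is a regularized incomplete beta function. The zero mode $\psi=(D-2)U+xU'$ then gives

$$\chi(x)\propto\psi(1-x)\int_0^x\!\psi+\psi(x)\int_0^{1-x}\!\psi .\tag{34}$$

Inserted into Eq. (19) and normalized to $\mathcal B$, this reproduces the four terms of Eq. (32). The same approximation gives for the ratio (6)
$$\frac{4(D-1)(2D-1)}{D(4D-3)}=\frac{21}{13}(1+0.184\,\alpha),$$
close to the one-loop value. Unlike Eqs. (14)–(33), the approximation (34) is not controlled.

## VI. Conclusions

We have extended the avalanche shape at fixed extension from the BFM to short-range disorder, at first order in $4-d$. Close to the boundary, we obtained the exponent, the amplitude, four terms of the expansion, and the second moment.

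In the center of the avalanche, the result is the quadrature (14)–(19), which we have not evaluated numerically. We have also not compared with simulations. The parameter-free predictions (6) and (31) are the natural first tests, preferably in $d=3$, since $d=1$ is a long extrapolation. Long-range elasticity remains open.

## Appendix A: Loop integrals for a single wall

For $2U=N/x^2$ with $N=\nu^2-\frac14$, the propagator is $G_q=\sqrt{xy}\,I_\nu(qy)K_\nu(qx)$ for $y<x$. We need $\nu=\frac72$. Expanding $I_\nu^2$ and integrating against $K_\nu^2$ gives

$$\Pi_k:=2\int dq\,q^{k-1}G_q^2=\frac{x^{2-k}}2\sum_{p=2\nu+1,2\nu+3,\dots}c_k(p)\,v^p,$$

$$c_k(p)=\frac{\Gamma(\frac p2)\Gamma(\frac n2)\Gamma(\frac n2+\nu)\Gamma(\frac n2-\nu)}{\Gamma(\frac{p+1}2)\Gamma(\frac{n+1}2)\Gamma(\frac{p+1}2+\nu)\Gamma(\frac{p+1}2-\nu)},\qquad n=p+k-1.\tag{A1}$$

At $N=12$ and for odd $k$, the $c_k$ are rational, and

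$$\partial_N(c_kv^p)=\tfrac27(\partial_p+\kappa_k)(c_kv^p),\qquad\kappa_k=\sum_{i=0}^6\Big[\frac1{p+k-8+2i}-\frac1{p-6+2i}\Big].\tag{A2}$$

**The operator $\Pi$.** Its kernel is $\Pi_3\simeq1/(4|x-y|)$. The subtraction in Eq. (9) amounts to cutting out $|x-y|<\delta$ and adding $\frac12(\ln\delta+\gamma_{\rm E}+1)$. Hence $\Pi x^s=\frac12[\Lambda+h(s)]x^s$, with

$$h(s)=1-\ln2+\sum_{p=2,4,\dots}\Big[\frac{(2p+1)\,c_3(p)}{p(p+1)-s(s+1)}-\frac2p\Big].$$

We have $c_3=1+\sum_{n=1,3,5}\gamma_n/[p(p+1)-n(n+1)]$, with $\gamma_n=-\frac{72}7,-8,-\frac{40}7$. It vanishes at $p=2,4,6$. With $\Psi$ the digamma function, define
$$t(s)=-\tfrac12\big[\Psi(\tfrac{9+s}2)+\Psi(\tfrac{8-s}2)\big]-\gamma_{\rm E}-\ln2 .$$
Then

$$h(s)=1+t(s)+\sum_{n=1,3,5}\gamma_n\frac{t(s)-t(n)}{s(s+1)-n(n+1)}=h(-1-s).\tag{A3}$$

This gives $h(2)=-\frac{43}{24}$, $h(3)=-\frac{29}{36}-\frac{2\pi^2}{21}$ and $h(4)=-\frac{67}{40}$. Translation invariance implies $\rho'=-2\Pi U'=12[\Lambda+h(2)]x^{-3}$. Integrating this, and using $\Pi U^2=18[\Lambda+h(3)]x^{-4}$, yields Eq. (20).

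**The kernel $\Xi$.** Let $H=-\partial^2+q^2+V$. For any function $f$,

$$[H,f\partial+\tfrac12f']-\{H,f'\}=\tfrac12f'''-fV'-2f'(V+q^2)=:Tf .$$

Multiplying by $G_q$ on both sides gives the standard identity

$$G_q\,(Tf)\,G_q=\big[f(x)\partial_x+f(y)\partial_y-\tfrac12f'(x)-\tfrac12f'(y)\big]G_q.\tag{A4}$$

For $f=x^j$, its action on a product of two propagators is
$$\mathcal D_j=x^j\partial_x+y^j\partial_y-jx^{j-1}-jy^{j-1}.$$
For $V=12/x^2$ we have $Tx^{-1}=45x^{-4}+2q^2x^{-2}$, and $G_qx^{-2}G_q=-\partial_NG_q$. Therefore

$$\Xi=\tfrac25\mathcal D_{-1}\Pi_3+\tfrac45\partial_N\Pi_5.\tag{A5}$$

Inserting this into Eq. (10) gives $b=\frac{16}{35}c_5$ and
$$a=-6[c_3(p)+c_3(p+2)]+\tfrac45[(p+3)c_3(p+2)-p\,c_3(p)]+b\kappa_5 ,$$
which simplify to Eq. (23).

**The constant $z_0$.** The summand of $[\![2p+3]\!]$ is

$$\sum_ne_n\Big[\frac1{p+1-n}+\frac1{p+2+n}\Big]-\frac8{35}\Big[\frac{100}{7(p+4)^2}-\frac{33}{2(p-2)^2}+\frac{45}{14(p+6)^2}\Big].$$

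For $n=0,1,2,3,4,6$, the coefficients are
$$e_n=-\tfrac1{35},\ \tfrac{18}{25},\ \tfrac{19336}{3087},\ -\tfrac{193}{25},\ \tfrac{13014}{18865},\ \tfrac{52}{693}.$$
The simple poles sum to $-\frac{569}{1225}$, and the double poles to $\frac{86101}{176400}-\frac{\pi^2}{105}$. Together they give Eq. (27).

## Appendix B: The second moment

By Eq. (26), the first term of Eq. (33) is

$$\frac4{91}\Big[1+\alpha\Big(26\mu-4z_0-\frac{12}7-\frac{258}{91}\Big)\Big],\qquad\mu=\Big[\!\!\Big[\frac1{p-1}+\frac1{p+11}\Big]\!\!\Big].\tag{B1}$$

For the second term, varying Eq. (10) gives

$$\dot{\mathcal K}=-x^4[\Lambda+h(4)]-2(x^4\Pi+\Pi x^4)+\mathcal N,\qquad\mathcal N=-12(x^{-2}+y^{-2})\dot\Pi_3+4\dot\Xi .$$

The variation $\dot G_q=-G_q\,2x^4G_q$ follows from Eq. (A4), because $Tf=-2x^4$ for

$$f=\frac{x^5}{5q^2}-\frac{(4N-15)x^3}{15q^4}+\frac{(4N-15)(4N-3)x}{30q^6}.$$

At $N=12$, therefore,
$$\dot\Pi_k=\tfrac15\mathcal D_5\Pi_{k-2}-\tfrac{11}5\mathcal D_3\Pi_{k-4}+\tfrac{99}2\mathcal D_1\Pi_{k-6}.$$
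This combination converges at small $q$, so its terms may be continued analytically in $k$.

For $U=6x^{-2}+ex^4$, to first order in $e$,
$$U^2=\tfrac45(Tx^{-1}-2q^2x^{-2})+\tfrac{76}5e\,x^2 .$$
At $e=0$, moreover, $x^2=T\big(\frac{15x}{4q^4}-\frac{x^3}{6q^2}\big)$. Repeating the step that led to Eq. (A5), we find

$$\dot\Xi=\tfrac25\mathcal D_{-1}\dot\Pi_3+\tfrac45\partial_N\dot\Pi_5-\tfrac{37}{25}\mathcal D_3\Pi_1+\tfrac{1841}{50}\Pi_{-1}.\tag{B2}$$

Here $\partial_N$ acts only on the $\Pi_k$. The derivatives of the coefficients of $f$ are included in the last two terms.

Inserting Eqs. (A1) and (A2) gives $\mathcal N=x_>^3\sum_{p=6,8,\dots}(\hat a+\hat b\ln v)v^p$. With $E_n=\frac1{p-n-2}-\frac1{p+n-1}$,

$$\hat a=\sum_n\mu_nE_n-\frac{2\beta_0}{(p-2)^2}+\sum_{n\ \rm odd}\frac{2\beta_n}{(p+n-1)^2},\qquad\hat b=-\frac{48}{35}+\sum_n\beta_nE_n .$$

The coefficients are rational numbers, with decimal values:

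| $n$ | $\mu_n$ | $\beta_n$ |
|---|---|---|
| 0 | −4.943052 | −3.918367 |
| 1 | −0.077845 | 2.281361 |
| 2 | 0.685714 | 0 |
| 3 | 2.047528 | 2.194286 |
| 5 | 1.950026 | 0.602826 |
| 7 | 0.914093 | 0.167452 |
| 9 | 0.311845 | 0 |

Direct integration shows that
$$\langle K_0|x_>^3v^p|K_0\rangle=\frac{w(p)}{21},\qquad w(p)=\frac1{p-1}-\frac1{13(p+5)} .$$
We also have $\int y^4K_0^2=\frac2{91}$ and $\int y^4K_0^2\ln y=\frac2{91}\cdot\frac{12}{13}$. Including the contact term of $\Pi$,

$$\langle K_0|\dot{\mathcal K}|K_0\rangle=-\frac2{91}\Big[3\gamma_{\rm E}+h(4)+2-2\ln2+\frac{36}{13}\Big]+\frac{\Sigma_2-\Sigma_1}{21},\tag{B3}$$

$$\Sigma_1=\sum_{p=2,4,\dots}\Big\{c_3(p)\,[w(p)+w(p+4)]-\frac{24}{13p}\Big\},\qquad\Sigma_2=\sum_{p=6,8,\dots}(\hat aw+\hat bw').$$

All summands are rational with integer poles. Partial fractions reduce the sums to polygamma values:
$$\mu=-0.0003736,\qquad\Sigma_1=-1.966325,\qquad\Sigma_2=0.641783 .$$
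Combining Eqs. (5), (33), (B1) and (B3) gives $\mathcal B_2/\mathcal B^2=\frac{21}{13}(1+r\alpha)$, with

$$r=\frac{3331}{546}+\frac{4\pi^2}{35}-2\ln2+26\mu+\frac{13}6(\Sigma_1-\Sigma_2)=0.1818 .$$

This is Eq. (6).

**Ward identity.** Translation invariance gives $\mathcal KU'=J'$. With Eq. (20), this implies $k(4)=k(-3)=\frac{149}6+\frac{4\pi^2}7$. Varying the same identity gives $\dot{\mathcal K}U'=(\mathcal Kx^4)'-4\mathcal Kx^3$. Hence $\Sigma_2$, evaluated with $w$ replaced by $\frac1{p-1}+\frac1{p-2}$, must equal

$$\tfrac16k(4)+\tfrac32-2z(3)+h(1)+h(2)+h(4).$$

With $z(3)=-0.067813$ and $h(1)=-1.819887$, both sides are $1.42792$.
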